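# Weakly bound trimers and three-body recombination in a condensate of finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the three-body recombination coefficient and the energy of a weakly bound trimer holds for three isolated atoms, but it is applied to losses measured in condensates. We extend it to finite diluteness $y=\rho a^3$. Beyond the known term $64\sqrt{y/\pi}$, the rate acquires relative corrections $y\ln y$, $y^{3/2}\ln y$ and $y^2\ln^2y$, whose coefficients we obtain in closed form. The first equals $8(22\pi-15\sqrt3)$ and is derived in two ways. All three are independent of the trimer energy, the effective range and the deep dimer states. The recombination minima are displaced only at order $y$.

---

Three-body recombination limits the lifetime of atomic condensates [1], and it also carries information on triatomic molecules that are not observed directly. For large positive scattering length $a$, Yamashita, Frederico, Tomio and Delfino [2] computed the recombination parameter $\alpha$ as a function of the ratio $E_2/E_3$ of dimer and trimer binding energies. They used this function to infer trimer energies from losses in $^{23}$Na and Rb gases. The three-body side of their relation is now well understood. The zero-range rate is known exactly [3,4], the Efimov function that fixes $E_3$ is known to high precision [4,5], and linear range corrections are available [6].

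The effect of the surrounding gas is less well known. Reference [2] includes it only through the factor $1/3!$ of an ideal condensate. Kagan, Svistunov and Shlyapnikov [7] found the first correction, a factor $1+64\sqrt{\rho a^3/\pi}$, where $\rho$ is the density. This factor has been applied to trapped gases [8] and observed in cesium [9]. To our knowledge no later term has been calculated.

Here we calculate the leading logarithm in each of the next three orders. We follow Braaten and Nieto [10], who traced the logarithms of the dilute Bose gas to the running of few-body couplings. They pointed out that the three-body coupling contributes to the running of the four-body one, but did not evaluate the coefficient. Our new ingredient is the two-loop logarithm for a general local interaction, which supplies this coefficient and those needed at five-body order.

We consider a uniform gas of identical bosons at zero temperature, with short-range forces, $a>0$ and no two-body losses. The limit $\rho\to0$ is taken at fixed interaction. The quantity calculated is the rate of recombination events in the metastable ground state, before heating or secondary collisions set in. The derivation is in perturbative effective field theory and is not a mathematical construction of the thermodynamic limit.

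Deep bound states need no separate treatment. Every dimer, including the shallow one, is bound by much more than the chemical potential when $\rho a^3\ll1$. All recombination channels therefore enter through imaginary parts of local couplings [11]. Below, $\alpha$ denotes the total zero-energy recombination parameter of three isolated atoms.

We write the number of events per unit time and volume as

$$
\Gamma=\frac{\hbar a^4}{m}\,\alpha_c\,\frac{\rho^3}{3!},\tag{1}
$$

where $m$ is the atomic mass. The analysis of Ref. [2] sets $\alpha_c=\alpha$. In the zero-range limit without deep dimers, the published results [3–5] give

$$
\alpha=\frac{128\pi^2A\,\sin^2\Phi}{\sinh^2\pi s_0+\cos^2\Phi},\qquad
\Phi=\frac{s_0}{2}\ln\Big(1+\frac{E_3}{E_2}\Big)-\frac{\Delta(\xi)-\Delta(-\pi)}{2}+\frac\pi2 .\tag{2}
$$

Here $A\equiv4\pi-3\sqrt3$, $s_0\simeq1.00624$, $\tan\xi=-\sqrt{E_3/E_2}$, and $\Delta$ is the Efimov function. We shall show that, with $y=\rho a^3$,

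$$
\alpha_c=\alpha\Big[1+c_1y^{1/2}+c_2\,y\ln y+c_3\,y^{3/2}\ln y+c_4\,y^2\ln^2y\Big]
+b_1y+b_2y^{3/2}+O(y^2\ln y),\tag{3}
$$

where $c_1=64/\sqrt\pi$ and

$$
\begin{aligned}
c_2&=8\,(22\pi-15\sqrt3)\simeq345.07,\\
c_3&=\frac{256}{15\sqrt\pi}\,(1500\pi-1019\sqrt3)\simeq2.838\times10^4,\\
c_4&=32\,(1584\pi^2-2096\sqrt3\,\pi+2079)\simeq2.018\times10^5 .
\end{aligned}\tag{4}
$$

The constants $b_1$ and $b_2$ do not depend on the density. They involve four-body recombination and are not calculated here. Equations (3) and (4) do not require the zero-range limit. When that limit applies, Eqs. (2)–(4) relate the loss in the condensate to the trimer energy.

To derive Eq. (3), we set $\hbar=m=1$ and write the atomic field as $\psi=\sqrt\rho\,e^{i\theta}$ [12]. The effective Hamiltonian density [10,13] is

$$
\mathcal H=\frac\rho2(\nabla\theta)^2+\frac{z(\rho)}{8\rho}(\nabla\rho)^2+U(\rho)+\dots,\tag{5}
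$$

$$
U=\frac{g\rho^2}{2}+\frac{D\rho^3}{3!}+\frac{D_4\rho^4}{4!}+\frac{D_5\rho^5}{5!}+\dots,\qquad
z=1+4s\rho+4h\rho^2+\dots,
$$

with $g=4\pi a$. Galilean invariance and the equations of motion leave one two-derivative operator for each particle number. The coupling $s$ describes the effective range, and $h$ the energy dependence of the three-body contact amplitude. We use dimensional regularization with subtraction scale $\mu$, so that ordering terms proportional to $\delta(0)$ vanish.

The two-body couplings are real and the others are complex. The optical theorem fixes the imaginary part of $D$, and the energy density $\mathcal E$ gives the rate [11,14]:

$$
I\equiv\operatorname{Im}D=-\tfrac12\,\alpha a^4,\qquad \Gamma=-2\operatorname{Im}\mathcal E .\tag{6}
$$

The form of Eq. (3) follows from power counting. Loop momenta are of order $\kappa=\sqrt{16\pi\rho a}$. Assign the weight $k+j-2$ to a $k$-body vertex with $2j$ derivatives. Then $g$ has weight 0, $D$ and $s$ have weight 1, $D_4$ and $h$ have weight 2, and $D_5$ has weight 3. A diagram with $\ell$ loops and total weight $\nu$ is of order $g\rho^2y^{\nu+\ell/2}$.

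Counterterms contain only integer powers of $\rho$, so overall logarithmic divergences occur only for even $\ell$. A diagram thus carries at most $\lfloor\ell/2\rfloor$ powers of $\ln(\mu/\kappa)$. An imaginary part requires $\nu\ge1$. With the couplings defined at $\mu=1/a$, the terms $y\ln y$, $y^{3/2}\ln y$ and $y^2\ln^2y$ in $\alpha_c$ can arise only for $\nu=1$ and $\ell=2,3,4$. These diagrams contain one vertex $D$ and otherwise only $g$. Hence they are proportional to $\alpha$, and $c_2,c_3,c_4$ are pure numbers. The two-loop renormalization group equations determine all three.

We now expand Eq. (5) about a uniform density, at fixed particle number. Primes denote derivatives with respect to $\rho$, and we define

$$
\lambda=\frac{2\rho U''}{z},\qquad u=\frac{4\rho^2U'''}{z},\qquad v=\frac{\rho z'}{2z},\qquad
\sigma_k=\sqrt{1+\frac{2\lambda}{k^2}} .\tag{7}
$$

The quadratic terms are diagonalized by $\delta\rho_{\mathbf k}=\sqrt{\rho S_k}\,(b_{\mathbf k}+b^\dagger_{-\mathbf k})$ and $\theta_{\mathbf k}=(b_{\mathbf k}-b^\dagger_{-\mathbf k})/(2i\sqrt{\rho S_k})$, with $S_k=1/(\sqrt z\,\sigma_k)$. The phonon energies are $\epsilon_k=\sqrt z\,k^2\sigma_k/2$. Their zero-point energy is [13]

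$$
\mathcal E_1=\frac{8}{15\pi^2}\,\frac{(\rho U'')^{5/2}}{z^2}.\tag{8}
$$

At two loops, the quartic vertices give products of one-loop integrals, which have no logarithm in three dimensions. The cubic terms are

$$
\tfrac12\,\delta\rho\,(\nabla\theta)^2+\tfrac18(z/\rho)'\,\delta\rho\,(\nabla\delta\rho)^2+\tfrac16U'''\delta\rho^3 .
$$

They create three phonons with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Let $x_i=k_i^2$, $\sigma_i=\sigma_{k_i}$ and

$$
Q=\sum_i x_i,\quad W=\sum_i x_i\sigma_i,\quad \Pi=\frac1{\sigma_1\sigma_2\sigma_3},\quad
T=\sum_{i<j}\mathbf k_i\!\cdot\!\mathbf k_j\,(\sigma_i-1)(\sigma_j-1).
$$

The creation amplitude is $z\sqrt{S_1S_2S_3}\,V/(4\sqrt\rho)$, where

$$
V=\sum_{i<j}\mathbf k_i\!\cdot\!\mathbf k_j\,\sigma_i\sigma_j+\Big(v-\frac12\Big)Q+u=T-W+u+vQ .\tag{9}
$$

The second equality uses momentum conservation. The energy denominator is $\sqrt z\,W/2$, so second-order perturbation theory gives

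$$
\mathcal E_2=-\frac1{48\rho}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,\frac{\Pi V^2}{W},\tag{10}
$$

$$
\frac{\Pi V^2}{W}=\Pi\Big(W-2T+\frac{T^2}{W}\Big)-2(u+vQ)X+u^2\frac\Pi W+O(uv,v^2).
$$

Here $X=\Pi(1-T/W)$ has the known form of the triplet structure factor [15]. The omitted terms do not affect Eq. (4).

If one momentum is held fixed and the other two grow, the angle-averaged integrand expands in even powers of the large momentum. There is therefore no logarithmic subdivergence. The overall logarithm comes from the term of degree $-6$ in the momenta when the integrand is expanded in $\lambda$.

In the variables $x_i$ the measure is $dx_1dx_2dx_3/(64\pi^4)$. At $Q=3$ the allowed region is the disk $x_i=1+r\cos(\phi+2\pi i/3)$, $r\le1$, which has area $\pi\sqrt3/2$ in the $(x_1,x_2)$ plane. For a function $f$ of degree $-6$ it follows that

$$
\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,f\;\longrightarrow\;\frac{3\sqrt3}{64\pi^3}\,\langle f\rangle\,\ln\frac{\mu}{\kappa},\tag{11}
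$$

where $\langle f\rangle$ is the uniform mean over the disk. The power singularities at the three boundary points $x_i=0$ are defined by analytic continuation, as dimensional regularization prescribes.

Three facts give all the means that we need. First, $x_1$ has the density $(2/\pi)\sqrt{x_1(2-x_1)}$, so $\langle x_1^{-1}\rangle=2$ and $\langle x_1^{-2}\rangle=-2$.

Second, the integral $\int d^3q\,(2\pi)^{-3}q^{-2}|\mathbf q+\mathbf k|^{-2}=1/(8k)$, compared with Eq. (11), gives

$$
\Big\langle\frac1{x_1x_2x_3}\Big\rangle=P\equiv\frac{4\pi}{3\sqrt3}.
$$

Third, $\langle x_1^{-p}x_2^{-q}\rangle=0$ for integers with $p+q\ge3$. To see this, multiply by $(Q/3)^{p+q-3}$, with $Q=2(x_1+x_2+\mathbf k_1\cdot\mathbf k_2)$, and average over the angle between $\mathbf k_1$ and $\mathbf k_2$. The result is a sum of monomials with $p+q=3$. For each of them, the integral over $k_1/k_2$ is proportional to $\Gamma(\frac32-p)\Gamma(\frac32-q)/\Gamma(3-p-q)=0$.

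Define $e_1=\sum_i x_i^{-1}$, $e_2=\sum_{i<j}(x_ix_j)^{-1}$ and $p_n=\sum_i x_i^{-n}$. Inserting $1=Q/3$ where needed, we obtain

$$
\langle e_1\rangle=6,\quad\langle p_2\rangle=-6,\quad\langle e_2\rangle=\langle e_1e_2\rangle=3P,\quad
\langle e_2^2\rangle=2P,\quad\langle e_1p_2\rangle=\langle p_3\rangle=0,\tag{12}
$$

together with the identity $e_1^2=p_2+2e_2$.

Let a subscript $(n)$ denote the coefficient of $\lambda^n$ at $Q=3$, where $\mathbf k_i\cdot\mathbf k_j=\frac32-x_i-x_j$. The required expansions are

$$
\begin{aligned}
W&=3+3\lambda-\tfrac12e_1\lambda^2+\tfrac12p_2\lambda^3-\tfrac58p_3\lambda^4+\dots,\\
\Pi&=1-e_1\lambda+(\tfrac32p_2+e_2)\lambda^2+\Pi_{(3)}\lambda^3+\dots,\\
T_{(2)}&=\tfrac32e_2-2e_1,\qquad T_{(3)}=-\tfrac12e_1T_{(2)}-\tfrac14e_2 .
\end{aligned}\tag{13}
$$

The series for $T$ starts at $\lambda^2$. Equation (12) then yields

$$
\langle T_{(2)}\rangle=\tfrac92P-12,\quad\langle e_1T_{(2)}\rangle=12-\tfrac{15}2P,\quad
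\langle T_{(2)}^2\rangle=\tfrac{21}2P-24,\quad\langle T_{(3)}\rangle=3P-6 .
$$

The third fact gives $\langle\Pi_{(3)}\rangle=-P$ and $\langle(\Pi W)_{(4)}\rangle=0$. Apart from terms $\mathbf k_i\cdot\mathbf k_j\,x_i^{-p}x_j^{-q}$, which vanish on angular averaging, $(\Pi T)_{(4)}=-\frac34e_1e_2$. Its mean is $-\frac94P$.

We also have

$$
X_{(1)}=-e_1,\quad X_{(2)}=\tfrac32p_2+e_2-\tfrac13T_{(2)},\quad
X_{(3)}=\Pi_{(3)}-\tfrac13\big[T_{(3)}-(1+e_1)T_{(2)}\big],
$$

so that $\langle e_1X_{(2)}\rangle=\frac{11}2P-4$. The four means that enter Eq. (10) are now

$$
\begin{aligned}
\big\langle[\Pi(W-2T+T^2/W)]_{(4)}\big\rangle&=\tfrac92P+\tfrac13\big(\tfrac{21}2P-24\big)=8(P-1),\\
\langle X_{(3)}\rangle&=2-3P,\\
\langle(\Pi/W)_{(2)}\rangle&=\tfrac13\big\langle1+\tfrac76e_1+\tfrac32p_2+e_2\big\rangle=P-\tfrac13,\\
\langle(QX)_{(4)}\rangle&=\tfrac94P-3(2-3P)+\tfrac12\big(\tfrac{11}2P-4\big)=14P-8 .
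\end{aligned}\tag{14}
$$

The last line uses $QX=\Pi(W-T)-(W-Q)X$.

The sum $U+\mathcal E_1+\mathcal E_2$ cannot depend on $\mu$. Equations (10), (11) and (14) therefore give the two-loop running of the whole function $U$:

$$
\mu\frac{dU}{d\mu}=\frac{8A\lambda^4+12(2\pi-\sqrt3)\,u\lambda^3+(4\pi-\sqrt3)\,u^2\lambda^2-16(7\pi-3\sqrt3)\,v\lambda^4+O(uv,v^2)}{3072\,\pi^3\rho}.\tag{15}
$$

We insert $\lambda=2\rho\,(g+D\rho+\frac12D_4\rho^2)(1-4h\rho^2)$, $u=4\rho^2(D+D_4\rho)$ and $v=4h\rho^2$, and compare powers of $\rho$:

$$
\begin{aligned}
\mu\frac{dD}{d\mu}&=64\pi A\,a^4,\\
\mu\frac{dD_4}{d\mu}&=64(22\pi-15\sqrt3)\,a^3D+\dots,\\
\mu\frac{dD_5}{d\mu}&=320(14\pi-9\sqrt3)\,a^3D_4+\frac{440}{\pi}(8\pi-5\sqrt3)\,a^2D^2-30720\pi(5\pi-3\sqrt3)\,a^4h+\dots
\end{aligned}\tag{16}
$$

The dots stand for terms with $s$, other two-body couplings or more loops. In the second line they are real. In the third line their imaginary parts do not depend on $\mu$, so they produce only single logarithms. The first line is the known equation [10] that yields Wu's logarithm [16], which is a check on Eq. (15).

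It remains to find the running of $h$, which we take from three-atom scattering at center-of-mass energy $E$. The contact amplitude is $D+\frac h2\sum_iq_i^2$, where $\mathbf q_i$ are the momentum transfers. Averaged over permutations of the atoms, it becomes $D+2hE$.

A logarithm proportional to $a^2D$ arises when two different pairs collide in succession before the vertex $D$, or after it. All other diagrams of this order are products of one-loop integrals. For incoming momenta $\mathbf p_i$, with $\sum_ip_i^2=2E$, the earlier collisions multiply $D$ by

$$
\frac{g^2}{2\pi}\sum_i\int\frac{d^3q}{(2\pi)^3}\,\frac{\sqrt{3q^2/4-E}}{E-q^2-p_i^2-\mathbf q\cdot\mathbf p_i}
\;\longrightarrow\;\frac{2a^2}{\sqrt3\,\pi}\sum_i(2p_i^2-E)\ln\mu=\frac{2a^2E}{\sqrt3\,\pi}\ln\mu .
$$

The later collisions contribute equally. Hence, up to real terms,

$$
\mu\frac{dh}{d\mu}=-\frac{2}{\sqrt3\,\pi}\,a^2D .\tag{17}
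$$

The same constant $2/(\sqrt3\pi)$ governs the first double logarithm of the Efimov function at the three-atom threshold [5].

We integrate Eqs. (16) and (17) from $\mu=1/a$ to $\mu=\kappa$, where the loop integrals contain no large logarithm. The quantity $I$ does not run. With $L=\ln\kappa a=\frac12\ln y+\text{const}$, the highest powers of $L$ are

$$
\operatorname{Re}D\simeq64\pi Aa^4L,\qquad
\operatorname{Im}D_4\simeq64(22\pi-15\sqrt3)\,a^3IL,\qquad
\operatorname{Im}h\simeq-\frac{2a^2IL}{\sqrt3\,\pi},\tag{18}
$$

$$
\operatorname{Im}D_5\simeq80\,a^6IL^2\Big[128(14\pi-9\sqrt3)(22\pi-15\sqrt3)+352(8\pi-5\sqrt3)A+128\sqrt3\,(5\pi-3\sqrt3)\Big].
$$

The imaginary part of $U+\mathcal E_1$, divided by $I\rho^3/6$, is

$$
1+\frac{\rho\operatorname{Im}D_4}{4I}+\frac{\rho^2\operatorname{Im}D_5}{20I}
+\frac{64}{\sqrt\pi}\,y^{1/2}\Big[1+\frac{\rho\operatorname{Im}D_4}{2I}+\frac{3\rho\operatorname{Re}D}{2g}-\frac{16g\rho\operatorname{Im}h}{5I}\Big]+\dots\tag{19}
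$$

By the power counting above, the omitted terms and the higher loops at $\mu=\kappa$ affect only $b_1$, $b_2$ and the remainder in Eq. (3).

Equation (19) reproduces $c_1$ of Ref. [7]. Its second term gives $c_2=8(22\pi-15\sqrt3)$. Its third term shows that $c_4$ equals the square bracket in $\operatorname{Im}D_5$. Its last three terms give

$$
c_3=\frac{32}{\sqrt\pi}\Big[32(22\pi-15\sqrt3)+24A+\frac{128}{5\sqrt3}\Big].
$$

These are the values in Eq. (4), and the derivation of Eq. (3) is complete.

The coefficient $c_2$ can be checked without the density and phase variables. Since it is of first order in $D$, it is the coefficient of $y\ln y$ in $\langle\psi^{\dagger3}\psi^3\rangle/\rho^3$ for a gas with two-body forces. We insert a complete set of states in $\langle\psi^{\dagger j}\psi^j\rangle$, for $j=2,3$. At this order, logarithms occur only in $|\langle\psi^j\rangle|^2$ and in the states with one fast spectator of momentum $k\gg\kappa$.

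A single collision gives the spectator amplitude $-jg/k^2$. There are $j(j-1)$ double collisions in which the spectator scatters first and two of the $j$ atoms then collide. Each gives $-\sqrt3g^2/(8\pi k)$. There are $2j(j-1)$ other connected double collisions, and each gives

$$
g^2\int\frac{d^3q}{(2\pi)^3}\,\frac{1}{q^2\,(q^2+k^2-\mathbf q\cdot\mathbf k)}=\frac{g^2}{12k}.
$$

The amplitude is therefore $\rho^{(j+1)/2}\big[-jg/k^2+j(j-1)Ag^2/(24\pi k)\big]$. The cross term in its square contributes $\frac43j^2(j-1)A$ to the coefficient of $y\ln y$.

For $j=2$, Wu's term [16] and $\langle\psi^{\dagger2}\psi^2\rangle=2\,\partial\mathcal E/\partial g$ fix the total coefficient at $32A/3$. The spectator accounts for $16A/3$, so the coefficient in $\langle\psi^2\rangle/\rho$ is $8A/3$. Now write $\psi=\sqrt{\rho_0}+\varphi$. The condensate fraction $\rho_0/\rho$ has no $y\ln y$ term [13]. The term $3\sqrt{\rho_0}\langle\varphi^2\rangle$ thus contributes $8A$ to the coefficient in $\langle\psi^3\rangle/\rho^{3/2}$.

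For $\langle\varphi^3\rangle$ we need the pair and triplet amplitudes of the ground state at large momenta. The Bogoliubov Hamiltonian, with the cubic term $g\sqrt\rho\,(\varphi^{\dagger2}\varphi+\varphi^\dagger\varphi^2)$, gives

$$
f_i=-\frac{g\rho}{x_i}+\frac{2g^2\rho^2}{x_i^2}+\dots,\qquad
f_{123}=-4g\sqrt\rho\;\frac{\sum_if_i+\sum_{i<j}f_if_j}{Q+6g\rho+\dots}.
$$

The part of $f_{123}$ of degree $-6$ has the mean $-\frac43g^3\rho^{5/2}\langle2p_2+e_2+2e_1\rangle=-4Pg^3\rho^{5/2}$. By Eq. (11), it contributes $8\pi$. Adding all the pieces for $j=3$,

$$
c_2=24A+2\,(8A+8\pi)=176\pi-120\sqrt3,\tag{20}
$$

in agreement with Eq. (4).

Table I shows the size of the terms in Eq. (3). At the diluteness values quoted in Ref. [2], the first logarithm is comparable to the square-root term and has the opposite sign. The square-root factor alone is therefore not a controlled correction for those condensates.

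**Table I.** The terms multiplying $\alpha$ in Eq. (3), evaluated from Eq. (4). The last three rows use the values of $y$ listed in Ref. [2]. The terms $b_1$ and $b_2$ are not included.

| Condensate | $y$ | $c_1y^{1/2}$ | $c_2y\ln y$ | $c_3y^{3/2}\ln y$ | $c_4y^2\ln^2y$ |
|---|---|---|---|---|---|
| – | $10^{-6}$ | 0.036 | −0.0048 | −0.0004 | 0.00004 |
| – | $10^{-5}$ | 0.114 | −0.040 | −0.010 | 0.003 |
| $^{87}$Rb, $F=2$ | $4\times10^{-5}$ | 0.23 | −0.14 | −0.07 | 0.03 |
| $^{23}$Na, $F=1$ | $6\times10^{-5}$ | 0.28 | −0.20 | −0.13 | 0.07 |
| $^{87}$Rb, $F=1$ | $10^{-4}$ | 0.36 | −0.32 | −0.26 | 0.17 |

The series converges slowly at these densities, and $b_1y$ may offset a large part of the logarithm. For this reason we do not quote revised trimer energies. The cesium data [9] extend to $y$ of a few times $10^{-3}$, where the truncated series cannot be used. A test of Eq. (4) needs smaller $y$. There, at fixed $a$, the quantity $(\alpha_c/\alpha-1-c_1y^{1/2})/y$ must become linear in $\ln y$ with slope $c_2$, whatever the value of $b_1$.

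Equation (3) also shows which determinations of $E_3$ are sensitive to the density. Away from the extrema of Eq. (2), identifying $\alpha_c$ with $\alpha$ shifts the inferred phase by $\delta\Phi\simeq\frac12\tan\Phi\,(\alpha_c/\alpha-1)$, which is of order $y^{1/2}$. Near a zero of Eq. (2), however, $\alpha\propto\Phi^2$, with $\Phi$ taken modulo $\pi$, and all four universal corrections multiply this same factor. Only $b_1(\Phi)\,y$ and smaller terms can fill or displace the zero. For $b_1$ smooth in $\Phi$, a trimer energy obtained from the position of the minimum is thus affected at order $y$, with no $y^{1/2}$ or $y\ln y$ term.

To summarize, we have extended the relation between recombination and trimer energy from three isolated atoms to a dilute condensate. The three logarithmic corrections in Eq. (3) are universal and are given in closed form by Eq. (4). The remaining unknown at order $\rho a^3$ is a single density-independent constant, whose determination is a four-body problem.

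The real parts of Eq. (16) have a consequence as well. Integrating the first two lines gives $\operatorname{Re}D_4\simeq2048\pi A(22\pi-15\sqrt3)\,a^7L^2$. The ground-state energy density, in units of $2\pi\hbar^2a\rho^2/m$, therefore contains the term

$$
\tfrac{32}{3}\,(4\pi-3\sqrt3)(22\pi-15\sqrt3)\,(\rho a^3)^2\ln^2(\rho a^3).
$$

Reference [10] predicted that such a term exists but left its coefficient undetermined.

---

[1] E. A. Burt *et al.*, Phys. Rev. Lett. **79**, 337 (1997); D. M. Stamper-Kurn *et al.*, *ibid.* **80**, 2027 (1998); J. Söding *et al.*, Appl. Phys. B **69**, 257 (1999).

[2] M. T. Yamashita, T. Frederico, L. Tomio, and A. Delfino, Phys. Rev. A **68**, 033406 (2003).

[3] J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **73**, 032704 (2006); D. S. Petrov, as quoted in Ref. [4]; C. Mora, A. O. Gogolin, and R. Egger, arXiv:1007.4818.

[4] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

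[5] Z. Wang, arXiv:2612.35019.

[6] C. Ji, E. Braaten, D. R. Phillips, and L. Platter, Phys. Rev. A **92**, 030702(R) (2015).

[7] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, Pis'ma Zh. Eksp. Teor. Fiz. **42**, 169 (1985).

[8] Y. E. Kim and A. L. Zubarev, Phys. Rev. A **69**, 023602 (2004).

[9] E. Haller *et al.*, Phys. Rev. Lett. **107**, 230404 (2011).

[10] E. Braaten and A. Nieto, Phys. Rev. B **55**, 8090 (1997), arXiv:hep-th/9609047.

[11] E. Braaten, H.-W. Hammer, and T. Mehen, Phys. Rev. Lett. **88**, 040401 (2002).

[12] V. N. Popov, *Functional Integrals in Quantum Field Theory and Statistical Physics* (Reidel, Dordrecht, 1983).

[13] E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A **63**, 063609 (2001), arXiv:cond-mat/0012043.

[14] S. Tan, Phys. Rev. A **78**, 013636 (2008); S. Zhu and S. Tan, arXiv:1710.04147.

[15] C. C. Chang and C. E. Campbell, Phys. Rev. B **15**, 4238 (1977).

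[16] T. T. Wu, Phys. Rev. **115**, 1390 (1959).
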